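\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[A superreflexive type (4) space]{A superreflexive type $(4)$ space with the diagonal-plus-compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a superreflexive quasi-minimal Banach space with an unconditional basis in which every operator on every block subspace is a compact perturbation of a diagonal operator. The space is tight by range, so it is of type (4) in the Ferenczi--Rosendal list. Any two of its subspaces contain almost isometric subspaces, and every strictly singular operator from a subspace into the space is compact. For any $1<p<q<\infty$ the space can be chosen $p$-convex with a lower $q$-estimate.
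\end{abstract}
\maketitle

\section*{Introduction}
The classification program of W.T. Gowers \cite{G3} asks for a list of classes of Banach spaces, described by the operators they carry, such that every Banach space has a subspace in one of the classes. Throughout the paper, spaces are real and infinite dimensional, subspaces are closed and infinite dimensional, and operators are bounded.

Most of the known dichotomies oppose a form of minimality to a form of tightness. A space is \textit{quasi-minimal} if any two of its subspaces contain isomorphic subspaces. A space with a basis $(e_m)$ is \textit{tight by support} if no two disjointly supported subspaces are isomorphic. It is \textit{tight by range} if no block subspace $[x_n]$ embeds into $[e_m: m\notin\bigcup_n\ran x_n]$. We refer to \cite{FR} for the remaining terms in the following result of V. Ferenczi and C. Rosendal.

\begin{theorem}[\cite{FR}]
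Every Banach space has a subspace with a basis which is of one of the following types:
\begin{enumerate}
\item hereditarily indecomposable and tight by range,
\item hereditarily indecomposable, tight and sequentially minimal,
\item tight by support,
\item unconditional, quasi-minimal and tight by range,
\item unconditional, tight and sequentially minimal,
\item unconditional and minimal.
\end{enumerate}
\end{theorem}

After the examples of \cite{FR2,FS}, type (4) was the last to be realized. S.A. Argyros, A. Manoussakis and A. Pelczar-Barwacz \cite{AMP} constructed a reflexive space of this type, and a second example, which is also tight with constants, was given in \cite{MP1}. The structure of the operators on the first space is left open in \cite{AMP}. It is suggested there that the underlying quasi-minimal space has operators which are not strictly singular perturbations of diagonal ones. By contrast, every operator on the unconditional space of Gowers \cite{G1} is diagonal plus strictly singular \cite{GM2} (see also \cite{MP2,AA}), but that space is tight by support.

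We show that quasi-minimality is compatible with the smallest algebra of operators that an unconditional basis permits, on all block subspaces at once and in a superreflexive space.

\begin{theorem}\label{main}
Let $1\le p<q<\infty$. There is a reflexive Banach space $\X$ with a $1$-unconditional basis which has the following properties.
\begin{enumerate}
\item[(a)] $\X$ is $p$-convex and satisfies a lower $q$-estimate. In particular it is superreflexive if $p>1$.
\item[(b)] For every $\e>0$, any two subspaces of $\X$ contain $(1+\e)$-isomorphic subspaces.
\item[(c)] Let $(x_n)$ be a block sequence, let $T:[x_n]\to\X$ be an operator, and let $T_0x_n$ be the restriction of $Tx_n$ to $\ran x_n$. Then $T_0$ extends to an operator on $[x_n]$ and $T-T_0$ is compact. In particular $\X$ is tight by range, and every operator from a block subspace into itself is diagonal plus compact.
\item[(d)] Every strictly singular operator from a subspace of $\X$ into $\X$ is compact.
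\end{enumerate}
\end{theorem}

Thus each of the three properties in the main theorem of \cite{AMP}, namely reflexivity, quasi-minimality and tightness by range, is strengthened. The Calkin algebra of $\X$, and of each of its block subspaces, is $\ell_\infty/c_0$. The space is a new one, and we do not determine the operators on the space of \cite{AMP}.

The statement is sharp in several respects. The case $q=p$ is impossible, since the basis would then be equivalent to that of $\ell_p$. Diagonal and compact operators exist on every space with an unconditional basis. Finally, ranges cannot be replaced by supports in (c): in a quasi-minimal space some block subspace of $[e_{2m}]$ embeds into $[e_{2m-1}]$.

Let us describe the construction and what it owes to earlier work. The insight of \cite{AMP} is that quasi-minimality can be gained by not closing the norming set under all coordinate projections. On the other hand, the proof in \cite{GM2} that operators are almost diagonal needs projections onto random sets. We reconcile the two requirements. Our norming functionals are positive, and the terms of a special functional have to be \textit{balanced} against a vector recorded by the coding. Arbitrary projections destroy this condition. We show that a projection onto a random union of intervals essentially preserves it, at all levels of the functional simultaneously, at the cost of one constant factor. This replaces the operation of Gowers \cite{G2} used in \cite{AMP}.

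To reach compact rather than strictly singular perturbations, we let the gain of the special functionals be unbounded but return below $2$ infinitely often, and we combine different weights in an $\ell_r$-sum. To obtain a lower estimate without coordinate projections, we define the norming set through finite systems of functionals and show that two systems can be merged with a small loss.

Coding goes back to \cite{MR,GM1}, and vectors are coded together with functionals in \cite{AMa}. The constraint tying weights to supports is a form of saturation under constraints \cite{OS,AMo}. Our systems play the role of the disjoint families in the modified Tsirelson space \cite{J}, and convexification is used as in \cite{FJ,AA}. The first space with the scalar-plus-compact property is due to Argyros and Haydon \cite{AH}, and a reflexive space with this property in all subspaces appears in the recent preprint \cite{R}. No result of these papers is needed below. We use only standard facts on bases and lattices from \cite{LT}, and elementary probability.

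The norming set is defined in Section 1. Section 2 contains the estimates for averages and dependent sequences, and the proof of (a). Parts (b) and (d) are proved in Section 3, and part (c) in Section 4.

\section{The norming set $W$}
Vectors and functionals are elements of $c_{00}=c_{00}(\N)$, with $f(x)=\sum_mf(m)x(m)$. Products $fx$, powers $|x|^p$ and inequalities are understood coordinatewise. For $E\subset\N$ we write $Ex$ for the restriction of $x$ to $E$, and $x[E]=\sum_{m\in E}x(m)$. The range of $x$ is the smallest interval containing $\supp x$. The notation $E<F$ means $\max E<\min F$, and similarly for $k<E$.

Fix $1\le p<q<\infty$ and $1<r<q/p$. Let $r'$ be the conjugate exponent of $r$ and put $\al=1/(2r')$, so that
\[
1/r'=2\al,\qquad 1/r=1-2\al .
\]
Let $J_1=32$, $J_{i+1}=4^{J_i}$ and $J=\{J_i:i\in\N\}$. Define
\[
\gamma(k)=1+\sum_{i=1}^\infty i\,\dist(k/J_i,\Z),\qquad k\in\Z .
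\]
The function $\gamma$ is even. Since $\gamma-1$ is subadditive, $J_i$ divides $J_{i+1}$, and $\gamma(J_i/2)\ge i/2$, we have
\begin{equation}\label{gamma}
\begin{gathered}
1\le\gamma(k)\le1+|k|,\qquad \gamma(k+l)\le\gamma(k)\gamma(l),\\
\gamma(j)\le2\ \text{ for } j\in J,\qquad \sup_k\gamma(k)=\infty .
\end{gathered}
\end{equation}
For $k\in\N$ and $\tau\in\{0,1\}$ put
\[
c_{k,\tau}=\theta\,\gamma(k)^\tau2^{-\al k},\qquad c_k=c_{k,1},
\]
where $0<\theta\le1/4$ is so small that
\begin{equation}\label{theta}
\e_1:=\sum_kkc_k\le\frac14\qquad\text{and}\qquad \log_2(1+\e_1)<\frac1r-\frac pq .
\end{equation}

\begin{definition}
Let $j\in\N$. A vector $\xi\in c_{00}$ is \textit{$j$-balanced} if there is $a\in(0,1]$ such that $\|\xi\|_1\le a$ and $|\xi[E]|\le2^{-ja}$ for every interval $E$.
\end{definition}
Since $t2^{-t}\le1$ for $t\ge0$, a $j$-balanced vector satisfies
\begin{equation}\label{bal}
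|\xi[\N]|\le(a2^{-ja})^{1/2}\le j^{-1/2}.
\end{equation}

Let $\mathbb F$ be the countable field generated by the numbers $c_{k,\tau}$. Let $\mathcal Q$ be the set of finite, possibly empty, sequences of triples $(E,\phi,d)$, where $E$ is a non-empty finite interval and $\phi,d\in c_{00}$ have coordinates in $\mathbb F$. Fix an injection $\sigma:\mathcal Q\to J$ such that $\sigma(\nu)>E$ for every interval $E$ occurring in $\nu$.

\begin{definition}
A non-empty $\nu=(E_l,\phi_l,d_l)_{l=1}^n\in\mathcal Q$ is a \textit{special sequence} if
\[
\min E_l=\sigma\big((E_i,\phi_i,d_i)_{i<l}\big)\qquad\text{for all }l\le n .
\]
We denote its last term by $(E_\nu,\phi_\nu,d_\nu)$ and put $j_\nu=\min E_\nu$. A \textit{chain} is a finite set of special sequences which is linearly ordered by extension.
\end{definition}
Along a chain the intervals $E_\nu$ are successive. Since $\sigma$ is injective, $j_\nu=j_\mu$ holds exactly when $\nu$ and $\mu$ become equal after their last terms are removed.

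A \textit{weighted functional} is an element $f\ge0$ of $c_{00}$ together with a non-empty finite interval $E(f)\supset\supp f$. Its \textit{weight} is $w(f)=\min E(f)$.

\begin{definition}\label{systems}
We define classes $\W$ and $\W_{k,\tau}$, for $k\in\N$ and $\tau\in\{0,1\}$, of finite indexed families of weighted functionals. Their members are called \textit{systems}. They are the smallest classes which contain the empty family and satisfy the following conditions.

$\al)$ For each $k$ in a finite set choose a member of $\W_{k,0}$, a member of $\W_{k,1}$, and at most one functional $te_k^*$ with rational $t\in[0,1]$ and interval $\{k\}$. The disjoint union of all these belongs to $\W$.

$\beta)$ (Regular systems.) Let $(g_a)_{a\in A}\in\W$, let $(A_{i,l})_{i,l}$ be a partition of $A$, and let $b_a\ge0$ be rationals with $\sum_{a\in A_{i,l}}b_a^{r'}\le1$ for all $i,l$. The family of functionals of weight $k$
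\[
f_i=c_{k,0}\sum_lf_{i,l},\qquad f_{i,l}=\sum_{a\in A_{i,l}}b_ag_a,
\]
belongs to $\W_{k,0}$ provided that, for each $i$, the index $l$ takes at most $2^k$ values and there are intervals $k<E_{i,1}<E_{i,2}<\dots$ inside $E(f_i)$ with $E(g_a)\subset E_{i,l}$ for $a\in A_{i,l}$.

$\gamma)$ (Special systems.) Call $f$ \textit{admissible} for a special sequence $\nu$ if $f\le\phi_\nu$, the vector $fd_\nu$ is $j_\nu$-balanced, and $f$ with the interval $E_\nu$ is a one-element system in $\W_{j_\nu,0}$. Let $(C_i)_i$ be pairwise disjoint chains, each of cardinality at most $2^k$, such that $\nu\mapsto j_\nu$ is injective on $\bigcup_iC_i$. The family of functionals of weight $k$
\[
f_i=c_{k,1}\sum_{\nu\in C_i}f_\nu
\]
belongs to $\W_{k,1}$ provided that, for all $i$ and $\nu\in C_i$, we have $k<E_\nu\subset E(f_i)$ and both $f_\nu$ and $\phi_\nu$ are admissible for $\nu$.
\end{definition}

For $s\in\N$ let $W_s$ be the set of all sums $\sum_ib_if_i$, where $(f_i)\in\W$, $w(f_i)\ge s$, and the $b_i\ge0$ are rationals with $\sum_ib_i^{r'}\le1$. The norming set is $W=W_1$. The space $\X$ is the completion of $c_{00}$ under
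\[
\|x\|=\sup_{f\in W}f(|x|^p)^{1/p}.
\]
We check below that this supremum is finite.

\begin{remarks}
$(i)$ The basis $(e_m)$ of $\X$ is $1$-unconditional, and $\X$ is $p$-convex with constant $1$.

$(ii)$ A system in $\W_{k,\tau}$ with intervals in $[k,M]$ is built from systems with intervals in $[k+1,M]$. Hence statements about systems can be proved by downward induction on the weight, for fixed $M$.

$(iii)$ Each class is closed under taking subfamilies, and all functionals have coordinates in $\mathbb F$. Empty sums are allowed, so $0$ is admissible for every special sequence.
\end{remarks}

\subsection{The analysis of a system}
Most estimates will concern an auxiliary norm $N$, in which no modulus is taken. For $x\in c_{00}$ put
\begin{gather*}
P_{k,\tau}(x)=\sup\big\{\|(f_i(x))_i\|_r:\ (f_i)\in\W_{k,\tau}\big\},\\
P_k(x)=\big(|x(k)|^r+P_{k,0}(x)^r+P_{k,1}(x)^r\big)^{1/r},\qquad
N_s(x)=\Big(\sum_{k\ge s}P_k(x)^r\Big)^{1/r},
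\end{gather*}
and $N=N_1$. Note that $P_k(x)=0$ for $k>\supp x$. By $\al)$, $N_s(x)$ is the supremum of $\|(f_i(x))_i\|_r$ over the systems in $\W$ with all weights at least $s$. Consequently $|f(x)|\le N_s(x)\le N_s(|x|)$ for $f\in W_s$, and
\[
N_s(x)=\sup_{f\in W_s}f(x)\quad\text{for }x\ge0,\qquad\qquad \|x\|^p=N(|x|^p).
\]

The functionals $f_{i,l}$ in $\beta)$ and $f_\nu$, $\nu\in C_i$, in $\gamma)$ are called the \textit{components} of $f_i$. Their intervals are $E_{i,l}$ and $E_\nu$ respectively.

\begin{lemma}\label{comp}
Let $(f_i)\in\W_{k,\tau}$ and $x\in c_{00}$. For each $i$ let $h_i$ be the sum of at most $L$ components of $f_i$.
\begin{enumerate}
\item If the intervals of all these components lie in $[s,\infty)$, then $\|(h_i(x))_i\|_r\le L^{2\al}N_s(x)$.
\item If $1\le k'\le k$ and $L\le2^{k'}$, then $\|(h_i(x))_i\|_r\le c_{k',\tau}^{-1}P_{k',\tau}(x)$.
\end{enumerate}
\end{lemma}
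\begin{proof}
The sum of $|h(x)|^r$ over all the chosen components $h$ is at most $N_s(x)^r$. For $\tau=0$ this follows from $|f_{i,l}(x)|^r\le\sum_{a\in A_{i,l}}|g_a(x)|^r$. For $\tau=1$ the components have distinct weights, so they form a system. H\"older's inequality now gives (1). For (2), the functionals $c_{k',\tau}h_i$, with the intervals $[k',\max E(f_i)]$, form a system in $\W_{k',\tau}$.
\end{proof}

A given integer lies in the interval of at most one component of each $f_i$. Hence $P_{k,\tau}(e_m)\le c_kN_{k+1}(e_m)$. Since $N_m(e_m)=1$, downward induction and \eqref{theta} give $N_s(e_m)\le2$ for all $s$. Thus all the quantities above are finite, and $N(x)\le2\|x\|_1$.

The same observation and Lemma \ref{comp}(1) give the following inequality. If $K<\supp x$, $(f_i)\in\W_{k,\tau}$, and $f_i^{>K}$ is the sum of the components of $f_i$ whose intervals lie to the right of $K$, then
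\begin{equation}\label{cut}
\|(f_i(x))_i\|_r\le c_kN(x)+c_{k,\tau}\|(f_i^{>K}(x))_i\|_r .
\end{equation}

\section{Basic estimations}
We say that a sequence in $c_{00}$ \textit{escapes} if every integer belongs to the support of only finitely many of its terms.

\subsection{Special vectors}
First we show that large weights detect every seminormalized positive sequence which escapes. The constant depends on the sequence.

\begin{lemma}\label{high}
Let $v_n\ge0$ be an escaping sequence with $0<\inf_nN(v_n)\le\sup_nN(v_n)<\infty$. After passing to a subsequence, there are $c>0$ and $g_n\in W_n$ with $g_n(v_n)\ge c$ for all $n$.
\end{lemma}
\begin{proof}
The numbers $\lambda_s=\limsup_nN_s(v_n)$ are non-increasing, and it is enough to show that their limit is positive. Suppose that $\lambda_s\to0$. By \eqref{cut} and Lemma \ref{comp}(1),
\[
\limsup_nP_{k,\tau}(v_n)\le c_k(\lambda_1+2^k\lambda_K)\qquad\text{for every }K .
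\]
Hence $\limsup_nP_k(v_n)\le2c_k\lambda_1$. It follows that $\lambda_1\le2\sum_{k<s}c_k\lambda_1+\lambda_s\le\lambda_1/2+\lambda_s$ for every $s$. So $\lambda_1=0$, a contradiction.
\end{proof}

\begin{definition}
A sequence $(u_n)$ with $N(u_n)\le1$ is \textit{stable} if there are integers $0=m_0<m_1<\dots$ and a non-negative $\rho\in\ell_r$ with $\|\rho\|_r\le2$ such that
\[
\supp u_n\subset I_n:=(m_{n-1},m_n]\qquad\text{and}\qquad P_k(u_n)\le\rho_k\ \text{ for }k\le m_{n-1}.
\]
If $\#F=2^j$, the \textit{$j$-average} of $(u_n)$ over $F$ is $2^{-(1-\al)j}\sum_{n\in F}u_n$.
\end{definition}

Every escaping sequence with $N(u_n)\le1$ has a stable subsequence. Indeed, we may assume that $\lim_nP_k(u_n)$ exists for every $k$, and we put $\rho_k=2^{-k}+\lim_nP_k(u_n)$. Given $m_{n-1}$, any sufficiently late term can be taken as the next one, and then $m_n$ can be any sufficiently large integer.

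Put $\psi_t=\gamma(t)2^{-\al|t|}$ for $t\in\Z$, and let $C_0=6\sum_t\psi_t$ and $C_1=4+6C_0$.

\begin{lemma}\label{average}
Let $(u_n)$ be stable. There are a non-negative $\omega\in\ell_r(\Z)$ with $\|\omega\|_r\le C_0$ and integers $K(j)$, $j\in\N$, such that every $j$-average $x$ over a set $F>K(j)$ satisfies $\supp x>K(j)$ and
\begin{align}
N_{K(j)}(x)&\le2^{1-\al j},\label{tail}\\
P_{k,\tau}(x)&\le c_kN(x)+\gamma(j)^\tau\omega_{k-j}\qquad(k<K(j),\ \tau=0,1).\label{head}
\end{align}
\end{lemma}
\begin{proof}
Set $\rho_t=0$ for $t\le0$ and $\omega_t=2\psi_t+2\sum_{h\ge0}\psi_h\rho_{t+h}$. Then $\|\omega\|_r\le C_0$. Choose $K=K(j)$ with $\|(\rho_k)_{k\ge K}\|_r\le2^{-j}$. For $n\in F$ we have $m_{n-1}\ge K$, so $\supp x>K$.

Since $P_k(u_n)\le\rho_k$ for all $k\notin I_n$, and the intervals $I_n$ are disjoint,
\[
N_K\Big(\sum_{n\in F}u_n\Big)\le2^j\|(\rho_k)_{k\ge K}\|_r+2^{j/r}\le2\cdot2^{j/r}.
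\]
This is \eqref{tail}, because $1/r-(1-\al)=-\al$.

Now let $k<K$ and $(f_i)\in\W_{k,\tau}$. By \eqref{cut} we only have to estimate the contribution of the components whose intervals lie to the right of $K$ and meet some $I_n$, $n\in F$. We divide them into two groups. If $k\le j$, all of them go into the first group. If $k>j$, the first group consists of those whose intervals meet at least two of the $I_n$, $n\in F$.

Each $f_i$ has at most $2^{\min(k,j)}$ components in the first group. By Lemma \ref{comp}(1), \eqref{tail} and \eqref{gamma}, this group contributes at most
\begin{equation}\label{first}
c_{k,\tau}2^{2\al\min(k,j)}2^{1-\al j}\le2\gamma(k)^\tau2^{-\al|k-j|}\le2\gamma(j)^\tau\psi_{k-j}.
\end{equation}

For the second group we may assume $k>j$. For $n\in F$ let $g_{i,n}$ be the sum of the components of $f_i$ in this group whose intervals meet $I_n$, and let $L(i,n)\le2^k$ be their number. For $0\le h\le j$ let $\Lambda_h$ be the set of pairs $(i,n)$ for which $h$ is the least non-negative integer with $L(i,n)\le2^{k-j+h}$. As $\sum_nL(i,n)\le2^k$, each $i$ occurs in at most $2^{j-h+1}$ pairs of $\Lambda_h$. Put $k'=k-j+h$, so that $1\le k'\le k<K$. By Lemma \ref{comp}(2), for each $n\in F$,
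\[
\sum_{i:(i,n)\in\Lambda_h}|g_{i,n}(u_n)|^r\le(\rho_{k'}/c_{k',\tau})^r .
\]
Moreover $c_{k,\tau}/c_{k',\tau}\le\gamma(j)^\tau\gamma(h)2^{-\al(j-h)}$ by \eqref{gamma}. By H\"older's inequality the contribution of $\Lambda_h$ is therefore
\begin{align*}
c_{k,\tau}2^{-(1-\al)j}\Big\|\Big(\sum_{n:(i,n)\in\Lambda_h}g_{i,n}(u_n)\Big)_i\Big\|_r
&\le\frac{c_{k,\tau}}{c_{k',\tau}}\,2^{-(1-\al)j}\,2^{2\al(j-h+1)}\,2^{j/r}\rho_{k'}\\
&\le2\gamma(j)^\tau\psi_h\,\rho_{k-j+h}.
\end{align*}
Summing over $h$ and adding \eqref{first} we obtain \eqref{head}.
\end{proof}

\begin{corollary}\label{exact}
Let $(u_n)$ be stable. There are numbers $\delta_M\to0$ such that, for every $j\in J$, every $j$-average $x$ over a set $F>K(j)$ satisfies $N(x)\le C_1$ and
\[
\Big(\sum_{k\in J\setminus\{j\},\ k\ge M}P_{k,0}(x)^r\Big)^{1/r}\le\delta_M\qquad\text{for all }M\le j .
\]
\end{corollary}
\begin{proof}
As $\gamma(j)\le2$ and $\sum_kc_k\le1/4$, Lemma \ref{average} gives $N(x)\le2+\frac12N(x)+3C_0$, that is, $N(x)\le C_1$. Two distinct elements of $J\cap[M,\infty)$ differ by at least $M$. So we can take
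\[
\delta_M=C_1\sum_{k\ge M}c_k+\|(\omega_t)_{|t|\ge M}\|_r+2^{1-\al M}.\qedhere
\]
\end{proof}

\subsection{Dependent sequences}
The next proposition is the source of both the quasi-minimality and the rigidity of $\X$.

\begin{proposition}\label{key}
Let $(w_n)$ be an escaping sequence with $\sup_nN(|w_n|)<\infty$. Let $v_n\ge0$ in $c_{00}$ and $g_n\in W_n$ satisfy
\[
g_n(w_n)\to0,\qquad g_n(v_n)\ge c>0 .
\]
Then for every $\e>0$ there is a finitely supported sequence of scalars $a_n\ge0$ with $N(\sum_na_nv_n)=1$ and $N(\sum_na_nw_n)\le\e$.
\end{proposition}
\begin{proof}
We may assume that $N(|w_n|)\le1$. Passing to a subsequence, we may also assume that $(w_n)$ is stable and that $I_n$ contains all the intervals of a system defining $g_n$.

\textit{Step 1: the dependent sequence.} We construct special sequences $\nu_l=(E_i,\phi_i,d_i)_{i\le l}$, starting from the empty sequence $\nu_0$. Given $\nu_{l-1}$, put $j=j_l=\sigma(\nu_{l-1})$. Choose a set $F_l>\max(j,K(j))$ with $\#F_l=2^j$ such that $|g_n(w_n)|\le2^{-j}$ for $n\in F_l$. Let $x_l$ and $y_l$ be the $j$-averages of $(w_n)$ and $(v_n)$ over $F_l$, and put
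\[
E_l=[j,m_{\max F_l}],\qquad\phi_l=c_{j,0}\sum_{n\in F_l}g_n .
\]
The systems defining different $g_n$ use different weights, so their union is a system. Hence $\phi_l$, with the interval $E_l$, is a one-element system in $\W_{j,0}$. By positivity,
\begin{equation}\label{low}
\phi_l(y_l)\ge\theta c .
\end{equation}

We have $\phi_lx_l=\theta2^{-j}\sum_{n\in F_l}g_nw_n$ and $\|g_nw_n\|_1=g_n(|w_n|)\le1$. An interval $E$ cuts at most two of the $I_n$. Therefore
\[
\|\phi_lx_l\|_1\le\theta<1,\qquad|(\phi_lx_l)[E]|\le3\theta2^{-j}<2^{-j}.
\]
Choose a rational vector $d_l$ so close to $x_l$ that $\phi_ld_l$ is $j$-balanced, with $a=1$, and $N(x_l-d_l)\le j^{-1/2}$. This defines $\nu_l$, and $\phi_l$ is admissible for it. By \eqref{bal},
\begin{equation}\label{small}
|f(x_l)|\le2j_l^{-1/2}\qquad\text{for every $f$ admissible for }\nu_l .
\end{equation}

\textit{Step 2: the upper estimate.} The numbers $j_l$ increase, $\supp x_l>j_l$, and $N(x_l)\le C_1$ by Corollary \ref{exact}. Let $(x_l/C_1)_{l\in L}$ be a stable subsequence, and let $\omega'$ and $K'(\cdot)$ be given for it by Lemma \ref{average}. Fix $t\in\N$ and put $K=K'(t)$. Choose $F\subset L$ with $\#F=2^t$ so far out that Lemma \ref{average} applies and $M=j_{\min F}$ satisfies
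\begin{equation}\label{far}
M>t,\qquad2^{t+K}(\delta_M+2M^{-1/2})\le1 .
\end{equation}
Here $\delta_M$ is given by Corollary \ref{exact} for $(w_n)$. Let $x$ and $y$ be the $t$-averages of $(x_l)$ and $(y_l)$ over $F$. By Lemma \ref{average},
\begin{equation}\label{reg}
N_K(x)\le2C_1,\qquad P_{k,0}(x)\le c_kN(x)+C_1\omega'_{k-t}\quad(k<K).
\end{equation}
We claim that
\begin{equation}\label{spec}
P_{k,1}(x)\le c_k\big(N(x)+C_1+1\big)\qquad(k<K).
\end{equation}

Let $(f_i)\in\W_{k,1}$ have chains $(C_i)$ and components $f_\nu$. By \eqref{cut}, applied at $M$, we need only consider the $\nu$ with $j_\nu>M$. Call a pair $(\nu,l)$, with $l\in F$, \textit{exceptional} if $j_\nu=j_l$ and $\nu\ne\nu_l$.

Since the $j_\nu$ are distinct, each $l$ occurs in at most one exceptional pair. Each chain also occurs in at most one. Indeed, if $(\nu,l)$ is exceptional, then all proper initial segments of $\nu$ are among $\nu_0,\nu_1,\dots$, while $\nu$ itself is not. Two distinct sequences with this property are incomparable. Thus the exceptional pairs contribute at most $2^{-(1-\al)t}2^{t/r}C_1\le C_1$ to $\|(f_i^{>M}(x))_i\|_r$.

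Now fix $l\in F$. By Corollary \ref{exact} and \eqref{small}, the numbers $f_\nu(x_l)$ with $(\nu,l)$ not exceptional have $\ell_r$-norm at most $\delta_M+2M^{-1/2}$. Summing them along chains of cardinality at most $2^K$ multiplies this bound by at most $2^K$. By \eqref{far}, the total contribution of all $l\in F$ is at most $1$. This proves \eqref{spec}.

From \eqref{reg} and \eqref{spec} we get
\[
N(x)\le2C_1+\tfrac12N(x)+C_0C_1+\tfrac14(C_1+1).
\]
So $N(x)\le C_2$, where $C_2$ does not depend on $t$.

\textit{Step 3: the lower estimate.} The chain $\{\nu_l:l\in F\}$ defines the one-element special system $c_t\sum_{l\in F}\phi_l$ of weight $t$. By \eqref{low},
\[
N(y)\ge c_t\,2^{-(1-\al)t}\,2^t\,\theta c=\theta^2c\,\gamma(t).
\]
The vectors $x$ and $y$ are combinations of $(w_n)$ and $(v_n)$ with the same non-negative coefficients. Since $\gamma$ is unbounded, it remains to choose $t$ with $C_2\le\e\theta^2c\gamma(t)$ and to divide by $N(y)$.
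\end{proof}

\begin{corollary}\label{compare}
Let $(u_n)$ and $(v_n)$ be escaping sequences which are bounded in $\X$, and let $g_n\in W_n$ satisfy
\[
\inf_ng_n(|v_n|^p)>0,\qquad\frac{g_n(|u_n|^p)}{g_n(|v_n|^p)}\to\lambda .
\]
Then for every $\e>0$ there are finite sets $F_1<F_2<\dots$ and scalars $(a_n)$ such that the vectors $\tilde v_i=\sum_{n\in F_i}a_nv_n$ form a normalized block sequence and, with $\tilde u_i=\sum_{n\in F_i}a_nu_n$,
\begin{equation}\label{equiv}
\bigg|\,\Big\|\sum_it_i\tilde u_i\Big\|^p-\lambda\Big\|\sum_it_i\tilde v_i\Big\|^p\bigg|\le\e\Big\|\sum_it_i\tilde v_i\Big\|^p\qquad\text{for all }(t_i)\in c_{00}.
\end{equation}
\end{corollary}
\begin{proof}
We may assume that the sets $\supp u_n\cup\supp v_n$ are successive. Put $w_n=|u_n|^p-\lambda|v_n|^p$, so that $g_n(w_n)\to0$. Apply Proposition \ref{key} repeatedly to tails of $(w_n)$ and $(|v_n|^p)$. We obtain sets $F_1<F_2<\dots$ and scalars $a_n\ge0$ with
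\[
N\Big(\sum_{n\in F_i}a_n^p|v_n|^p\Big)=1,\qquad N\Big(\sum_{n\in F_i}a_n^pw_n\Big)\le2^{-i}\e .
\]
Then $\|\tilde v_i\|=1$, and
\[
\Big|\sum_it_i\tilde u_i\Big|^p-\lambda\Big|\sum_it_i\tilde v_i\Big|^p=\sum_i|t_i|^p\sum_{n\in F_i}a_n^pw_n .
\]
The $N$-norm of this vector is at most $\e\max_i|t_i|^p\le\e\|\sum_it_i\tilde v_i\|^p$. The triangle inequality for $N$ gives \eqref{equiv}.
\end{proof}

\subsection{The lower estimate}
Functionals which norm disjointly supported vectors cannot simply be restricted to the supports of these vectors. We merge the corresponding systems instead.

\begin{lemma}\label{merge}
If $x^1,x^2\ge0$ have disjoint finite supports, then
\[
\big(N(x^1)^r+N(x^2)^r\big)^{1/r}\le(1+\e_1)N(x^1+x^2).
\]
\end{lemma}
\begin{proof}
Put $x=x^1+x^2$ and $\e_s=\sum_{k\ge s}(k-s+1)c_k$. Consider two systems $(f_i)_{i\in I^1}$ and $(f_i)_{i\in I^2}$ in $\W$, with disjoint index sets and with all intervals in $[s,M]$. Let $I=I^1\cup I^2$, let $\beta_i\ge0$ for $i\in I$, and write $x^{(i)}=x^e$ for $i\in I^e$. Let $S$ be the supremum of $\sum_{i\in I'}\beta_i\tilde f_i(x)$ over all $I'\subset I$ and all systems $(\tilde f_i)_{i\in I'}\in\W$ with $E(\tilde f_i)\subset E(f_i)$. We claim that
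\begin{equation}\label{claim}
\sum_{i\in I}\beta_if_i(x^{(i)})\le(1+\e_s)S .
\end{equation}
Since $S\le\|(\beta_i)\|_{r'}N(x)$, the case $s=1$ gives the lemma by duality.

We prove \eqref{claim} by downward induction on $s$. For $s>M$ the systems are empty. For the inductive step, decompose both systems as in $\al)$ and treat the parts of each kind and weight separately.

\textit{Coordinate functionals.} Discard those with $f_i(x^{(i)})=0$. The remaining ones have distinct weights, because $x^1$ and $x^2$ have disjoint supports. We keep them unchanged.

\textit{Regular parts of weight $k\ge s$.} They are built from two systems $(g_a)$ with intervals in $[s+1,M]$. Apply the inductive hypothesis to these, with the coefficient $\beta_ic_{k,0}b_a$ for $a\in A_{i,l}$. Substitute a nearly optimal system $(\tilde g_a)$ for the $g_a$ in $\beta)$, omitting the missing indices. We obtain one system $(\tilde f_i)\in\W_{k,0}$ with the original intervals. Up to an arbitrarily small error, the contribution of these parts to the left side of \eqref{claim} is at most $(1+\e_{s+1})\sum_i\beta_i\tilde f_i(x)$.

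\textit{Special parts of weight $k\ge s$.} Replace each component $f_\nu$ by $\phi_\nu\ge f_\nu$. If $\nu$ belongs to two chains $C_i$ and $C_{i'}$, with $i\in I^1$ and $i'\in I^2$, keep it only in one with the larger coefficient, and note that
\[
\beta_i\phi_\nu(x^1)+\beta_{i'}\phi_\nu(x^2)\le\max(\beta_i,\beta_{i'})\,\phi_\nu(x).
\]
The chains are now disjoint, and the contribution of these parts is at most $c_k\sum_i\beta_i\sum_{\nu\in C_i}\phi_\nu(x)$. Each value of $j_\nu$ occurs at most twice. For each value $j$ which occurs twice, say at $\nu\in C_i$ and $\nu'\in C_{i'}$, join $i$ and $i'$ by an edge. Label this edge by $\sigma^{-1}(j)$. The label is a common initial segment of the longest elements of $C_i$ and $C_{i'}$, and different edges have different labels.

This graph has no cycles, not even of length two. Suppose otherwise, and choose an edge of a cycle with the shortest label $\mu$, with $i,i',\nu,\nu'$ as above. Walk from $i$ to $i'$ along the rest of the cycle. If the longest element of the current chain extends $\nu$, then the label of the next edge is an initial segment of it which differs from $\mu$ and is at least as long as $\mu$. So this label extends $\nu$, and so does the longest element of the next chain. In the end the longest element of $C_{i'}$ extends both $\nu$ and $\nu'$, which is impossible.

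Thus the graph is a forest. After rooting each tree, assign to each edge its endpoint farther from the root. This assignment is injective. For every edge, delete the corresponding element $\nu(i)$ from the assigned chain $C_i$. The remaining chains define one system $(\tilde f_i)\in\W_{k,1}$ with the original intervals. The deleted functionals $\phi_{\nu(i)}$ have distinct weights, so they form a system, and $E_{\nu(i)}\subset E(f_i)$. Hence the loss caused by the deletion is
\[
c_k\sum_i\beta_i\phi_{\nu(i)}(x)\le c_kS .
\]

By $\al)$, the retained coordinate functionals and all the new parts together form a system. So the left side of \eqref{claim} is at most $(1+\e_{s+1})S+\sum_{k\ge s}c_kS=(1+\e_s)S$.
\end{proof}

\begin{proposition}\label{refl}
The space $\X$ satisfies a lower $q$-estimate and is reflexive. If $p>1$, it is superreflexive.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_n\in c_{00}$ be disjointly supported, with $\|z_1\|\ge\dots\ge\|z_n\|$ and $\|\sum_iz_i\|=1$. Iterating Lemma \ref{merge} for the vectors $|z_i|^p$, $i\le m$, we get
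\[
m^{1/r}\|z_m\|^p\le(1+\e_1)^{\lceil\log_2m\rceil}\le2m^{\log_2(1+\e_1)} .
\]
By \eqref{theta}, $\sum_m\|z_m\|^q$ is bounded by a constant independent of the vectors. This is the lower $q$-estimate, and it excludes $c_0$.

By Corollary \ref{exact}, applied to a stable subsequence of $(|z_n|^p)$, no normalized block sequence $(z_n)$ is equivalent to the basis of $\ell_1$. A space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive, by James' theorem \cite[Vol.~I, Section 1.c]{LT}. Finally, a Banach lattice which is $p$-convex for some $p>1$ and satisfies a lower $q$-estimate for some $q<\infty$ has an equivalent uniformly convex norm \cite[Vol.~II, Section 1.f]{LT}.
\end{proof}

\section{The quasi-minimality}
We apply Corollary \ref{compare} to functionals which detect two given sequences at the same time.

\begin{theorem}\label{qm}
For every $\e>0$, any two subspaces of $\X$ contain $(1+\e)$-isomorphic subspaces.
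\end{theorem}
\begin{proof}
Every subspace contains almost isometric copies of block subspaces. So it is enough to consider the spans of two normalized block sequences $(u_n)$ and $(v_n)$. By Lemma \ref{high}, after passing to subsequences, there are $c>0$ and $g_n',g_n''\in W_n$ with $g_n'(|u_n|^p)\ge c$ and $g_n''(|v_n|^p)\ge c$.

Passing to a further subsequence of the pairs $(v_n,g_n'')$, we may assume that all weights in the system defining $g_n''$ exceed those in the system defining $g_n'$. Then $g_n=\frac12(g_n'+g_n'')\in W_n$. By positivity, both $g_n(|u_n|^p)$ and $g_n(|v_n|^p)$ lie in $[c/2,1]$. So along a subsequence their ratio converges to some $\lambda\in(0,\infty)$.

Apply Corollary \ref{compare} with $0<\e'<\lambda$ in place of $\e$. By \eqref{equiv}, the Banach--Mazur distance between $[\tilde u_i]\subset[u_n]$ and $[\tilde v_i]\subset[v_n]$ is at most $\big((\lambda+\e')/(\lambda-\e')\big)^{1/p}$. This tends to $1$ as $\e'\to0$.
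\end{proof}

The same corollary also determines the strictly singular operators.

\begin{theorem}\label{ss}
Every strictly singular operator from a subspace $Y$ of $\X$ into $\X$ is compact.
\end{theorem}
\begin{proof}
Let $T:Y\to\X$ be non-compact. By reflexivity there is a normalized weakly null sequence $(y_n)$ in $Y$ with $\inf_n\|Ty_n\|>0$. Passing to a subsequence, we may assume that $(y_n)$ and $(Ty_n)$ are equivalent to seminormalized block sequences $(u_n)$ and $(v_n)$ respectively. By Lemma \ref{high}, a further subsequence satisfies the hypotheses of Corollary \ref{compare} for some $\lambda\ge0$. With $\e=1$ we obtain
\[
\Big\|\sum_it_i\tilde u_i\Big\|^p\le(\lambda+1)\Big\|\sum_it_i\tilde v_i\Big\|^p .
\]
Hence $T$ is bounded below on the span of the vectors $\sum_{n\in F_i}a_ny_n$, $i\in\N$, and is not strictly singular.
\end{proof}

\section{Tightness by range and the operators on block subspaces}
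Fix a partition of $\N$ into finite intervals $R_1<R_2<\dots$. Let $(\zeta_i)$ be independent uniformly distributed signs, and let $B$ be the union of the $R_i$ with $\zeta_i=1$. Each random object below depends on finitely many of the signs.

\begin{lemma}\label{random}
For every $g\in W_s$ there is a random functional $g^B\in W_s$ such that
\[
0\le g^B\le\tfrac15Bg\qquad\text{and}\qquad\E\big(\tfrac15Bg-g^B\big)\le\tfrac1{40}\,g .
\]
\end{lemma}
\begin{proof}
Put $\kappa(k)=3\sum_{j\in J,\,j>k}1/j$. Then $\kappa(k)\le1/8$ for all $k$, and $2^j\kappa(j)\le6\cdot2^{-j}\le1/j$ for $j\in J$. It suffices to prove that for every system $(f_i)$ there is a random system $(f_i^B)$, in the same class and with the same intervals, such that
\begin{equation}\label{ind}
0\le f_i^B\le\tfrac15Bf_i,\qquad\E\big(\tfrac15Bf_i-f_i^B\big)\le\tfrac15\kappa(w(f_i))\,f_i .
\end{equation}
We use downward induction on the weight. For a coordinate functional take $f^B=\frac15Bf$. For a union as in $\al)$ treat each part separately. For a regular system substitute $(g_a^B)$ for $(g_a)$ in $\beta)$. Then \eqref{ind} holds because $\kappa$ is non-increasing.

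Consider a special system of weight $k$ and one of its components $f=f_\nu$. Put $j=j_\nu>k$. The inductive hypothesis gives $f^B$, a one-element system in $\W_{j,0}$ satisfying \eqref{ind}, and $f^B\le f\le\phi_\nu$. We show that $f^Bd_\nu$ is $j$-balanced with probability at least $1-3/j$.

Let $a$ witness that $\xi=fd_\nu$ is $j$-balanced, and put $\delta=2^{-ja}\ge2^{-j}$. The numbers $\xi_i=\xi[R_i]$ satisfy $\sum_i\xi_i^2\le a\delta$. Let $Z=\max_n|\sum_{i\le n}\zeta_i\xi_i|$. By Kolmogorov's maximal inequality,
\[
\mathbb P(Z>\delta^{1/4})\le a\delta^{1/2}=a2^{-ja/2}\le2/j .
\]
An interval $E$ is the union of consecutive intervals $R_i$ and of parts of at most two further ones. Writing the indicator of the event $R_i\subset B$ as $(1+\zeta_i)/2$, we get
\[
|(B\xi)[E]|\le2\delta+\tfrac12\delta+Z .
\]
Next, by \eqref{ind}, the variable $D=\|\frac15B\xi-f^Bd_\nu\|_1$ has expectation at most $\kappa(j)/5$. By Markov's inequality,
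\[
\mathbb P(D>\delta/5)\le2^j\kappa(j)\le1/j .
\]
Outside these two events we have, for every interval $E$,
\[
|(f^Bd_\nu)[E]|\le\tfrac15\big(\tfrac72\delta+\delta^{1/4}\big)\le\delta^{1/5}=2^{-ja/5}.
\]
Also $\|f^Bd_\nu\|_1\le a/5$. So $a/5$ witnesses that $f^Bd_\nu$ is $j$-balanced.

Take as the new component $f^B$ when $f^Bd_\nu$ is $j$-balanced, and $0$ otherwise. It is always admissible for $\nu$ and at most $\frac15Bf$. Its expected difference from $\frac15Bf$ is at most $\frac15(\kappa(j)+3/j)f\le\frac15\kappa(k)f$. Doing this for every component, and keeping the chains, we obtain a special system satisfying \eqref{ind}.
\end{proof}

We shall also use a standard consequence of unconditionality. If $T$ is an operator from a subspace of $\X$ into $\X$, the vectors $u_n$ in its domain are disjointly supported, and the sets $H_n\subset\N$ are disjoint, then
\begin{equation}\label{diag}
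\Big\|\sum_na_nH_nTu_n\Big\|\le\|T\|\,\Big\|\sum_na_nu_n\Big\|\qquad\text{for all }(a_n)\in c_{00}.
\end{equation}
Indeed, the vector on the left is the average of $(\sum_n\eta_nH_n)\,T(\sum_n\eta_na_nu_n)$ over all choices of signs $\eta_n$.

\begin{theorem}\label{rigid}
Let $(x_i)$ be a block sequence and let $T:[x_i]\to\X$ be an operator. Then $T_0x_i=(\ran x_i)Tx_i$ defines an operator with $\|T_0\|\le\|T\|$, and $T-T_0$ is compact.
\end{theorem}
\begin{proof}
The first assertion is a case of \eqref{diag}. Put $S=T-T_0$, so that $Sx_i$ vanishes on $\ran x_i$ for every $i$. Suppose that $S$ is not compact. Then there is a normalized block sequence $(u_n)$ of $(x_i)$ with $\inf_n\|Su_n\|>0$. By reflexivity $(Su_n)$ is weakly null. Passing to a subsequence, we find finite intervals $H_1<H_2<\dots$ with $\inf_n\|H_nSu_n\|>0$. By Lemma \ref{high} we may assume that there are $c>0$ and $g_n\in W_n$ with
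\[
g_n(|H_nSu_n|^p)\ge c .
\]

Partition $\N$ into the intervals $\ran x_i$ and the remaining singletons, and let $B$ be the corresponding random set. Fix $n$, write $u=u_n$ and $g=g_n$, and put $u^B=(\N\setminus B)u$. This vector belongs to $[x_i]$. For $m\in\N$ consider the event
\[
\Omega_m=\big\{m\in B\ \text{ and }\ |(Su^B)(m)|\ge\tfrac12|(Su)(m)|\big\}.
\]
We claim that $\mathbb P(\Omega_m)\ge1/4$. Let $R$ be the interval of the partition containing $m$. The map $B\mapsto B'=R\cup(\N\setminus B)$ is a measure preserving involution of the event $\{m\in B\}$, and on this event $u^B+u^{B'}=u-Ru$. The vector $Ru$ is either zero or a multiple of an $x_i$ with range $R$, so $(SRu)(m)=0$. Hence
\[
(Su^B)(m)+(Su^{B'})(m)=(Su)(m).
\]
So at least one of $B$ and $B'$ lies in $\Omega_m$, which proves the claim.

Let $g^B$ be given by Lemma \ref{random}. Then
\[
\E\big(g^B(m)1_{\Omega_m}\big)\ge\tfrac15g(m)\,\mathbb P(\Omega_m)-\tfrac1{40}g(m)\ge\tfrac1{40}g(m).
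\]
Multiplying by $2^{-p}|(Su)(m)|^p$ and summing over $m\in H_n$, we obtain
\[
\E\,g^B(|H_nSu^B|^p)\ge2^{-p}c/40 .
\]
Choose a value of $B$ for which the random variable is at least its expectation, and put $u_n'=u^B$, $v_n'=H_nSu_n'$ and $g_n'=g^B\in W_n$. Since $g_n'$ is supported in $B$ and $u_n'$ outside $B$,
\[
g_n'(|u_n'|^p)=0,\qquad g_n'(|v_n'|^p)\ge2^{-p}c/40 .
\]
Thus Corollary \ref{compare} applies with $\lambda=0$. For every $\e>0$ it gives $(a_n)\in c_{00}$ with $\|\sum_na_nv_n'\|=1$ and $\|\sum_na_nu_n'\|^p\le\e$. For small $\e$ this contradicts \eqref{diag} for the operator $S$.
\end{proof}

\begin{corollary}\label{tight}
The space $\X$ is tight by range. Every operator from a block subspace $[x_i]$ into itself is the sum of a compact operator and an operator which is diagonal with respect to $(x_i)$.
\end{corollary}
\begin{proof}
If $T$ maps $[x_i]$ into $[e_m:m\notin\bigcup_i\ran x_i]$, then $T_0=0$. So $T$ is compact and is not an embedding. If $T$ maps $[x_i]$ into itself, then $(\ran x_i)Tx_i$ is a multiple of $x_i$, so $T_0$ is diagonal.
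\end{proof}

Proposition \ref{refl}, Theorems \ref{qm}, \ref{ss} and \ref{rigid}, and Corollary \ref{tight} together prove Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{AA} F. Albiac and J.L. Ansorena, \textit{Unconditional structure of Banach spaces with few operators}, arXiv:2603.07324.
\bibitem{AH} S.A. Argyros and R.G. Haydon, \textit{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.
\bibitem{AMa} S.A. Argyros and A. Manoussakis, \textit{An indecomposable and unconditionally saturated Banach space}, Studia Math. 159 (2003), 1--32.
\bibitem{AMP} S.A. Argyros, A. Manoussakis and A. Pelczar-Barwacz, \textit{A type (4) space in (FR)-classification}, arXiv:1206.0651.
\bibitem{AMo} S.A. Argyros and P. Motakis, \textit{A reflexive hereditarily indecomposable space with the hereditary invariant subspace property}, Proc. London Math. Soc. 108 (2014), 1381--1416.
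\bibitem{FR} V. Ferenczi and C. Rosendal, \textit{Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193.
\bibitem{FR2} V. Ferenczi and C. Rosendal, \textit{Banach spaces without minimal subspaces -- examples}, Ann. Inst. Fourier 62 (2012), 439--475.
\bibitem{FS} V. Ferenczi and Th. Schlumprecht, \textit{Subsequential minimality in Gowers and Maurey spaces}, arXiv:1112.2411.
\bibitem{FJ} T. Figiel and W.B. Johnson, \textit{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.
\bibitem{G1} W.T. Gowers, \textit{A solution to Banach's hyperplane problem}, Bull. London Math. Soc. 26 (1994), 523--530.
\bibitem{G2} W.T. Gowers, \textit{A hereditarily indecomposable space with an asymptotic unconditional basis}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995.
\bibitem{G3} W.T. Gowers, \textit{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.
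\bibitem{GM1} W.T. Gowers and B. Maurey, \textit{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.
\bibitem{GM2} W.T. Gowers and B. Maurey, \textit{Banach spaces with small spaces of operators}, Math. Ann. 307 (1997), 543--568.
\bibitem{J} W.B. Johnson, \textit{A reflexive Banach space which is not sufficiently Euclidean}, Studia Math. 55 (1976), 201--205.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach Spaces I, II}, Springer, 1977 and 1979.
\bibitem{MP1} A. Manoussakis and A. Pelczar-Barwacz, \textit{Types of tightness in spaces with unconditional basis}, arXiv:1303.2370.
\bibitem{MP2} A. Manoussakis and A. Pelczar-Barwacz, \textit{Operators in tight by support Banach spaces}, arXiv:1504.02701.
\bibitem{MR} B. Maurey and H.P. Rosenthal, \textit{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.
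\bibitem{OS} E. Odell and Th. Schlumprecht, \textit{On the richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995.
\bibitem{R} \textit{Reflexive Banach space with scalar-plus-compact property}, preprint, arXiv:2612.20780.
\end{thebibliography}

\end{document}
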